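\documentclass[amsmath,amssymb,nofootinbib,12pt]{revtex4-2}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\crn}{\nonumber \\}
\newcommand{\fr}{\frac}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}

\title{Abelian charge fixing both the family number and the color number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard model has three families and three colors, and its anomalies require neither number. Family-dependent $U(1)$ theories relate the two, but they assign the charges by hand and take the color number as input. We consider $N_f$ families, $N_c$ colors, and a new $U(1)$, with two scalar doublets and one scalar singlet. We add one colored Majorana multiplet, one weak Majorana multiplet, and up to fifteen singlet fermions, leaving their representations and all the new charges free. Under three conditions on mass generation, the triangle anomalies cancel only if $N_c=N_f=3$. This solution is unique, and no use is made of asymptotic freedom. The multiplets must be a color octet and a weak triplet, and at least two singlets are needed. With two singlets, fermion mixing leaves exactly two charge assignments, each of which distinguishes one quark family and one lepton family. We discuss the consequences for neutrino mass, the $W$-boson mass, FCNCs, and colliders.
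\end{abstract}

\maketitle

\section{Motivation}

The triangle anomalies of the standard model cancel within each family, so they say nothing about the family number $N_f$. They do not fix the color number $N_c$ either, because the quark hypercharges can be adjusted to it \cite{bw}. A larger gauge symmetry may do better. In the 3-3-1 model \cite{331} the anomalies cancel between families, and $N_f$ is a multiple of three. Dong, Hung, and Loi \cite{dhl} reached the same conclusion with an abelian charge $X$ alone. They set $X=x$ for all leptons, $X=-x$ for $n$ quark families, and $X=x$ for the other $m$, so that the anomaly $[SU(2)_L]^2U(1)_X$ vanishes for $N_f=3(n-m)$.

That argument has two limitations. First, the equal magnitude of the quark and lepton charges is not enforced by any interaction. Keep the leptons and scalars of Ref.~\cite{dhl}, and assign
\be X_{\mathrm{quark}}=-\fr x 3-\fr{2x}{N_f}\quad \mathrm{for}\ N_f-1\ \mathrm{families},\qquad X_{\mathrm{quark}}=\fr{5x}{3}-\fr{2x}{N_f}\quad \mathrm{for\ the\ last}.\ee
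The two quark charges still differ by $2x$, so every coupling of that model is still allowed. The charge is vectorlike and $\sum_a(3X_{q_a}+X_{l_a})=0$, so every anomaly cancels, now for any $N_f\geq2$. Second, anomalies are additive. If all fermions come in families, several copies of a solution are again a solution, and $N_f=3$ cannot be separated from $N_f=6,9,\ldots$

Other approaches select three through further input. QCD asymptotic freedom reduces the abelian result to $N_f=3$ or $6$ \cite{ld}. A charge whose sign is a chosen periodic function of the family index gives exactly three, with that function and $N_c=3$ assumed \cite{periodic}. Six-dimensional global anomalies were argued to give a multiple of three \cite{dp}. A discrete $R$-symmetry gives three when combined with unification and the absence of Landau poles \cite{eiky}. Closest to our conclusion, Wang, and Wan, Wang, and Yau \cite{wwy}, replace the right-handed neutrinos by a topological sector and identify its gauge group with the center of color. They obtain $N_c=N_f=3$ as the minimal nontrivial case, with larger odd multiples of three also allowed for $N_f$.

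Here we keep the form of the gauge group and the scalar content of Ref.~\cite{dhl}, and replace its right-handed neutrinos by Majorana multiplets that are not repeated with the families. Several ingredients are known. Gauginos are balanced against families in the anomalies of $R$-symmetries \cite{cd,eiky}. One triplet per family can cancel the anomalies of a $U(1)$ \cite{ma}. Gauged $U(1)$'s that distinguish two Higgs doublets were studied in Refs.~\cite{koy,ordell}. The new result is that, with neither the charges nor the new representations specified, the triangle anomalies admit only $N_c=N_f=3$. We derive this first, then determine the charges, and finally show that the resulting model can accommodate the data.

\section{Proposal of the model}

The gauge group is
\be SU(N_c)\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_X,\qquad N_c\geq2.\ee
Its abelian part is the $U(1)_X\otimes U(1)_N$ of Ref.~\cite{dhl}, with $N=Y-X$. There are $N_f$ families $(q_{aL},u_{aR},d_{aR},l_{aL},e_{aR})$, with the hypercharges \cite{bw}
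\be Y_q=\fr{1}{2N_c},\qquad Y_{u,d}=\fr{1}{2N_c}\pm\fr12,\qquad Y_l=-\fr12,\qquad Y_e=-1.\ee
These cancel all triangle anomalies not involving $X$. The scalars are two doublets $H,\Phi$ with $Y=1/2$ and a singlet $\chi$ with $Y=0$ and $X\neq0$. The new fermions, all with $Y=0$, are
\be \Omega_L\sim(R,1),\qquad \Sigma_L\sim(1,2j+1),\qquad \nu_{iR}\sim(1,1),\quad i=1,\ldots,N_s.\ee
Here $R$ is any nontrivial real irreducible color representation, and $j\geq0$ is any integer. All $X$ charges are arbitrary real numbers and may depend on the family. The theory is renormalizable, and we make three assumptions.
\begin{enumerate}
\item[(i)] $\Omega$ gets a Majorana mass from $\langle\chi\rangle$. The fields $\Sigma$ and $\nu_{iR}$ are also massive before electroweak breaking, through $\langle\chi\rangle$ or bare terms.
\item[(ii)] For each of $u$, $d$, and $e$, at least one of the two doublets has a nonsingular Yukawa matrix.
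\item[(iii)] The potential contains a term $(\Phi^\dagger H)\chi^p$, where $\chi^{-1}$ stands for $\chi^*$. Renormalizability gives $p=0,\pm1,\pm2$.
\end{enumerate}
Assumption (ii) holds in all the usual types of two-doublet model, and it allows the other doublet to couple as well. Without (iii), the two doublet VEVs would break an extra global $U(1)$ at the weak scale. The model of Ref.~\cite{dhl} obeys both.

Let $q_a,u_a,d_a,l_a,e_a,\nu_i,x_\Omega,x_\Sigma$ denote the $X$ charges. Let $D_R$ and $T_R$ be the dimension and index of $R$, with $T=1/2$ for the fundamental, and let $S_j=1^2+2^2+\cdots+j^2$. The anomaly conditions are
\bea
&&\sum_a(2q_a-u_a-d_a)+2T_Rx_\Omega=0,\label{aC}\\
&&\sum_a(N_cq_a+l_a)+4S_jx_\Sigma=0,\label{aL}\\
&&\sum_a\left[\fr{(N_c+1)^2}{4N_c}(q_a-u_a)+\fr{(N_c-1)^2}{4N_c}(q_a-d_a)+l_a-e_a\right]+2S_jx_\Sigma=0,\label{aQ}\\
&&\sum_a\left[q_a^2-\fr{N_c+1}{2}u_a^2+\fr{N_c-1}{2}d_a^2-l_a^2+e_a^2\right]=0,\label{aY}\\
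&&\sum_a\left[N_c(2q_a^k-u_a^k-d_a^k)+2l_a^k-e_a^k\right]+D_Rx_\Omega^k+(2j+1)x_\Sigma^k-\sum_i\nu_i^k=0.\label{ak}
\eea
Equations (\ref{aC}) and (\ref{aL}) are $[SU(N_c)]^2U(1)_X$ and $[SU(2)_L]^2U(1)_X$. Equation (\ref{aQ}) is $\mathrm{Tr}(Q^2X)=0$ for the electric charge $Q$, and given (\ref{aL}) it is equivalent to $[U(1)_Y]^2U(1)_X$. Equation (\ref{aY}) is $U(1)_Y[U(1)_X]^2$. Equation (\ref{ak}) is $[\mathrm{gravity}]^2U(1)_X$ for $k=1$ and $[U(1)_X]^3$ for $k=3$.

We are free to rescale $X$ and to add a multiple of $Y$. Call $H$ a doublet whose up-type Yukawa matrix is nonsingular, and let $\chi$, rather than $\chi^*$, be the field that couples to $\Omega\Omega$. We then set
\be X_H=0,\qquad X_\chi=-1,\qquad \mathrm{so\ that}\quad X_\Phi=-p,\quad x_\Omega=\fr12,\quad x_\Sigma\in\left\{0,\pm\fr12\right\}.\ee
The determinant of a nonsingular matrix contains at least one nonzero product of entries. By (ii), the right-handed fields can therefore be labeled so that
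\be u_a=q_a,\qquad d_a=q_a+p_d,\qquad e_a=l_a+p_e,\qquad p_d,p_e\in\{0,p\}.\label{yuk}\ee
For the same reason, the singlet mass matrix supplies a permutation $\pi$ with $\nu_i+\nu_{\pi(i)}\in\{0,\pm1\}$. Summing over $i$ gives
\be 2\Big|\sum_i\nu_i\Big|\leq N_s.\label{sing}\ee

\section{Family and color numbers}\label{sec:num}

{\it Assume (i)--(iii), and either $N_s\leq15$ or $j=1$. Then the anomalies cancel only if
\be N_c=3,\qquad N_f=3,\qquad R={\bf 8},\qquad j=1,\qquad N_s\geq2.\label{main}\ee}

To prove this, substitute (\ref{yuk}) into the color anomaly (\ref{aC}). It becomes $N_fp_d=T_R>0$. Hence $p_d=p\in\{1,2\}$ and
\be N_f\,p=T_R.\label{nf}\ee
Write $\tau=T_R/N_c$, and put $\eta=-1$ if $p_e=0$ and $\eta=+1$ if $p_e=p$. Equation (\ref{aQ}) becomes $\tau(N_c+\eta)^2=8x_\Sigma S_j$. The left side is positive, so $x_\Sigma=1/2$, $j\geq1$, and
\be \tau(N_c+\eta)^2=4S_j.\label{nc}\ee
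The doublet charges have dropped out of both relations.

We next count the singlets. Equations (\ref{aL}) and (\ref{aY}), the latter divided by $p$, are linear:
\be N_c\sum_aq_a+\sum_al_a=-2S_j,\qquad (N_c-1)\Big(2\sum_aq_a+T_R\Big)+(1+\eta)\Big(2\sum_al_a+T_R\Big)=0.\ee
With (\ref{nc}), their solutions are
\bea \eta=-1:&&\quad \sum_aq_a=-\fr{T_R}{2},\qquad \sum_al_a=\tau\Big(N_c-\fr12\Big),\label{sums}\\
\eta=+1:&&\quad \sum_aq_a=-\fr{T_R}{2}-\tau,\qquad \sum_al_a=-\fr\tau2.\eea
In both cases $\sum_a(2l_a-e_a)=-\tau(\eta N_c+1/2)$, while the quarks contribute $-N_cT_R$ to the gravitational anomaly. That condition then reads
\bea -2\sum_i\nu_i&=&\tau(2N_c^2+2\eta N_c+1)-D_R-(2j+1)\crn
&=&4S_j-(2j+1)+\tau+D_R\left(\fr{C_R}{N_c}-1\right).\label{grav}\eea
The second line uses (\ref{nc}) and $T_R(N_c^2-1)=D_RC_R$, where $C_R$ is the quadratic Casimir.

The last term is not negative. The Dynkin labels of a real representation are symmetric under reversal. In terms of the fundamental weights $\omega_i$, its highest weight is therefore either $\omega_{N_c/2}$, or $\omega_i+\omega_{N_c-i}$ plus a dominant weight, with $1\leq i\leq N_c/2$. Adding a dominant weight does not lower the Casimir, so in the second case
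\be C_R\geq i(N_c+1-i)\geq N_c.\ee
In the first case $C_R=N_c(N_c+1)/8$, which exceeds $N_c$ for $N_c\geq8$. The representation is pseudoreal for $N_c=2,6$, and is thus excluded. For $N_c=4$ it has $T_R=1$, and (\ref{nc}) would give the noninteger values $S_j=9/16$ or $25/16$.

Combining (\ref{sing}) and (\ref{grav}), we obtain
\be N_s\geq 4S_j-(2j+1)+\tau.\label{ns}\ee
The quantity $4S_j-(2j+1)=(2j+1)[2j(j+1)/3-1]$ increases with $j$ and equals $15$ at $j=2$. Since $\tau>0$, the bound $N_s\leq15$ leaves only $j=1$.

For $j=1$, Eq.~(\ref{nc}) gives
\be T_R=\fr{4N_c}{(N_c+\eta)^2},\ee
and this is an integer by (\ref{nf}). Since $N_c$ and $N_c+\eta$ are coprime, $(N_c+\eta)^2$ divides $4$. Thus $\eta=-1$ and $N_c$ is $2$ or $3$. The case $N_c=2$ needs $T_R=8$, but the real irreducible representations of $SU(2)$ have $T_R=2,10,28,\ldots$ Hence $N_c=3$ and $T_R=3$. Then $D_R=24/C_R\leq8$, so $R$ is the octet. Equation (\ref{nf}) reads $N_fp=3$ with $p\in\{1,2\}$, so $p=1$ and $N_f=3$. Finally, (\ref{ns}) gives $N_s\geq2$. This proves (\ref{main}).

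The smallest allowed set of new fermions, an octet, a triplet, and two singlets, is one adjoint representation of the full gauge group. For that set, Eqs.~(\ref{nf}) and (\ref{nc}) reduce to
\be N_f=N_c,\qquad (N_c-1)^2=4.\ee
The value $p=1$ selects the trilinear coupling $\Phi^\dagger H\chi$ that is used in Ref.~\cite{dhl}.

\section{New charges}

We now take $N_s=2$ and solve the remaining conditions. Call two fermion multiplets linked if a renormalizable mass or Yukawa term containing both is gauge invariant. We add one assumption.
\begin{enumerate}
\item[(iv)] The links connect all the quarks to one another, and all the colorless fermions to one another.
\end{enumerate}
If (iv) failed, a sign flip of one connected set would be an exact symmetry. It would forbid some family mixing or prevent the lightest state of that set from decaying.

{\it Under (i)--(iv) with $N_s=2$, the anomaly-free charges are exactly the two sets in Table~\ref{tab1}, up to relabeling, rescaling $X$, and adding a multiple of $Y$.}

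From Sec.~\ref{sec:num} we have $u_a=q_a$, $d_a=q_a+1$, $e_a=l_a$, and $x_\Omega=x_\Sigma=1/2$. Define $z_a=q_a+1/2$. Equations (\ref{sums}) and (\ref{grav}) give
\be \sum_az_a=0,\qquad \sum_al_a=\fr52,\qquad \nu_{1,2}=-\fr12\pm t,\label{lin}\ee
with $t\geq0$. Only the cubic anomaly is left. Using $q_a^3-d_a^3=-3z_a^2-1/4$ and $\nu_1^3+\nu_2^3=-3t^2-1/4$, it becomes
\be \sum_al_a^3+3t^2=\fr58+9\sum_az_a^2.\ee
Now $\sum_al_a^3=(5/2)^3-3P$, where $P=(l_1+l_2)(l_2+l_3)(l_3+l_1)$. With $K=3\sum_az_a^2$, the condition is
\be K=5+t^2-P.\label{cub}\ee
Family-universal charges would have $K=0$ and $P=125/27<5$, which is impossible. Nonuniversality is therefore a consequence of the anomalies, even without (iv).

The Yukawa terms link two quark families precisely when their doublet charges differ by $0$ or $1$. By (iv) and (\ref{lin}), the only possibilities are
\be z=(0,0,0),\quad \pm\Big(\fr13,\fr13,-\fr23\Big),\quad (1,0,-1),\qquad \mathrm{with}\quad K=0,\ 2,\ 6.\label{K}\ee

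The charged-lepton Yukawa terms similarly link families whose charges differ by $0$ or $1$. Call a maximal set of families connected in this way a cluster. The other links between distinct colorless multiplets are
\be \Sigma\ \mathrm{to}\ l_a=\pm\fr12,\qquad \nu_{1R}\ \mathrm{to}\ l_a=t\pm\fr12,\qquad \nu_{2R}\ \mathrm{to}\ l_a=-t\pm\fr12,\qquad \nu_{1R}\ \mathrm{to}\ \nu_{2R}.\ee
Everything is connected to $\Sigma$, so all colorless charges are half-odd integers, $t$ is an integer, and some $l_a$ equals $\pm1/2$. Each of $\Sigma,\nu_{1R},\nu_{2R}$ touches at most one cluster. Different clusters can thus be joined only through the link between the singlets, and there are at most two clusters.

Suppose there are two. They contain doublets of charges $l_+\in\{t\pm1/2\}$ and $l_-\in\{-t\pm1/2\}$ with $l_+-l_-\geq2$, so $t\geq1$. The third doublet has charge $5/2-l_+-l_-\geq3/2$. The doublet of charge $\pm1/2$ must then be $l_+$ or $l_-$, which forces $t=1$ and leaves two cases. For $(l_+,l_-)=(3/2,-1/2)$, the third charge is $3/2$, so $P=3$ and $K=3$, contradicting (\ref{K}). For $(l_+,l_-)=(1/2,-3/2)$, the third charge is $7/2$ and forms a third cluster. Both cases fail.

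There is thus a single cluster. Its charges are $(y,y,y)$, $(y,y,y+1)$, $(y,y+1,y+1)$, or $(y,y+1,y+2)$. The sum $5/2$ requires $y=5/6$, $1/2$, $1/6$, or $-1/6$, respectively, and only the second is half-odd. Hence $l=(1/2,1/2,3/2)$ and $P=4$. Equation (\ref{cub}) gives $t^2=K-1\in\{-1,1,5\}$, so $t=1$ and $K=2$. The two signs in (\ref{K}) are the two solutions.

\begin{table}[h]
\begin{center}
\begin{tabular}{lccccc}
\hline\hline
Field & $SU(3)_C$ & $SU(2)_L$ & $Y$ & $X$ (I) & $X$ (II)\\
\hline
$q_{\al L}$ & 3 & 2 & $1/6$ & $-1/6$ & $-5/6$\\
$u_{\al R}$ & 3 & 1 & $2/3$ & $-1/6$ & $-5/6$\\
$d_{\al R}$ & 3 & 1 & $-1/3$ & $5/6$ & $1/6$\\
$q_{3L}$ & 3 & 2 & $1/6$ & $-7/6$ & $1/6$\\
$u_{3R}$ & 3 & 1 & $2/3$ & $-7/6$ & $1/6$\\
$d_{3R}$ & 3 & 1 & $-1/3$ & $-1/6$ & $7/6$\\
$l_{\al L},\ e_{\al R}$ & 1 & $2,\ 1$ & $-1/2,\ -1$ & $1/2$ & $1/2$\\
$l_{3L},\ e_{3R}$ & 1 & $2,\ 1$ & $-1/2,\ -1$ & $3/2$ & $3/2$\\
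$\Omega_L$ & 8 & 1 & 0 & $1/2$ & $1/2$\\
$\Sigma_L$ & 1 & 3 & 0 & $1/2$ & $1/2$\\
$\nu_{1R}$ & 1 & 1 & 0 & $1/2$ & $1/2$\\
$\nu_{2R}$ & 1 & 1 & 0 & $-3/2$ & $-3/2$\\
$H$ & 1 & 2 & $1/2$ & 0 & 0\\
$\Phi$ & 1 & 2 & $1/2$ & $-1$ & $-1$\\
$\chi$ & 1 & 1 & 0 & $-1$ & $-1$\\
\hline\hline
\end{tabular}
\caption{\label{tab1} The two solutions, with $\al=1,2$. The scalars have the charges of Ref.~\cite{dhl} at $x=1/2$.}
\end{center}
\end{table}

Conversely, both sets satisfy (i)--(iv), (\ref{lin}), and (\ref{cub}), so they are anomaly free. As a check, the quarks, the leptons, $\Omega$ with $\Sigma$, and the singlets contribute to (\ref{ak}) as
\be k=1:\quad -9+\fr52+\fr{11}{2}+1=0,\qquad\quad k=3:\quad -\fr{33}{4}+\fr{29}{8}+\fr{11}{8}+\fr{13}{4}=0.\ee
There are twelve fermion doublets, so the global $SU(2)$ anomaly \cite{witten} is absent too.

Assumption (ii) cannot simply be dropped. With an octet and a triplet of charge $1/2$, the five-family assignment
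\be q=u=\fr12(-1,-1,-1,-1,1),\quad d=\fr12(1,1,1,-1,1),\quad l_a=e_a=\fr12,\quad \nu_{1,2}=-\fr12\ee
solves (\ref{aC})--(\ref{ak}) for $N_c=3$ and gives all charged fermions a mass.

It can, however, be traded for asymptotic freedom of $SU(2)_L$. Take $N_c=3$ and $N_s=2$, with an octet and a triplet that both get their masses from $\chi$. Keep (iii) and (iv), and require only that the total $u$, $d$, and $e$ mass matrices be nonsingular. Name the doublets so that $p\geq0$. Let $n_{u,d,e}$ count the factors of $\Phi$ in a nonzero term of each determinant. Then (\ref{aC}) gives $p(n_d-n_u)=3$, so $p=1$ and $N_f\geq3$. In the gravitational anomaly, the colored fermions contribute an integer, and each of the $3N_f+5$ colorless components contributes a half-odd integer. Thus $N_f$ is odd. The one-loop $SU(2)_L$ coefficient, $(17-4N_f)/3$, is then positive only for $N_f=3$. It follows that $n_d=3$ and $n_u=0$, and (\ref{aQ}) gives $n_e=0$. We recover (\ref{yuk}) and Table~\ref{tab1}.

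\section{Fermion mass}

In the rest of the paper we study solution I at leading order. The aim is to exhibit an allowed region, and no global fit is attempted. The VEVs are $\langle H^0\rangle=v_1/\sqrt2$, $\langle\Phi^0\rangle=v_2/\sqrt2$, and $\langle\chi\rangle=\La/\sqrt2$, with $v^2=v_1^2+v_2^2=(246\ \mathrm{GeV})^2\ll\La^2$. With $\tilde H=i\sigma_2H^*$ and likewise for $\Phi$, the complete Yukawa Lagrangian is
\bea \mathcal{L}_{\mathrm{Yuk}}&=&h^u_{\al\beta}\bar q_{\al L}\tilde Hu_{\beta R}+h^u_{33}\bar q_{3L}\tilde Hu_{3R}+h'^u_\al\bar q_{\al L}\tilde\Phi u_{3R}\crn
&&+h^d_{\al\beta}\bar q_{\al L}\Phi d_{\beta R}+h^d_{33}\bar q_{3L}\Phi d_{3R}+h'^d_\al\bar q_{\al L}Hd_{3R}\crn
&&+h^e_{\al\beta}\bar l_{\al L}He_{\beta R}+h^e_{33}\bar l_{3L}He_{3R}+h'^e_\al\bar l_{\al L}\Phi e_{3R}\crn
&&+h^\nu_\al\bar l_{\al L}\tilde H\nu_{1R}+h^\nu_3\bar l_{3L}\tilde\Phi\nu_{1R}+h^\Sigma_\al\bar l_{\al L}\Sigma^c_L\tilde\Phi\crn
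&&+\fr12\left(f_\Omega\bar\Omega^c_L\Omega_L+f_\Sigma\bar\Sigma^c_L\Sigma_L+f_1\bar\nu^c_{1R}\nu_{1R}\right)\chi+f_2\bar\nu^c_{1R}\nu_{2R}\chi^*+H.c.\eea

The only restriction on the quark mass matrices is $[m_{u,d}]_{3\beta}=0$. Work in the mass basis, where the matrices $\hat m_{u,d}$ are diagonal. Let the unit vectors $n^f$ and $r^f$ give the directions of the left- and right-handed third gauge family, so that $n^u=V_{\mathrm{CKM}}n^d$. The restriction says that $n^{f\dagger}\hat m_fw=0$ for every $w$ orthogonal to $r^f$, that is,
\be r^f=\fr{\hat m_fn^f}{|\hat m_fn^f|}\label{r}\ee
up to a phase. This can be met for any masses, any CKM matrix, and any $n^d$. The quark data are therefore reproduced at tree level.

For the leptons we set $h'^e=0$, so that the third family is the tau family. The neutrinos have Dirac masses $a=(a_1,a_2,0)$ with $\Sigma^0$ and $b=(b_1,b_2,b_3)$ with $\nu_{1R}$, and these five entries are independent. The singlet mass matrix and its eigenvalues are
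\be M_R=\begin{pmatrix}\mu&M\\ M&0\end{pmatrix},\qquad M_{1,2}=\sqrt{M^2+\mu^2/4}\pm\mu/2,\ee
where $\mu=|f_1|\La/\sqrt2$ and $M=|f_2|\La/\sqrt2$. Since $[M_R^{-1}]_{11}=0$, only the triplet contributes at tree level, through the type-III seesaw \cite{type3}.

The singlets contribute at one loop, by the mechanism of Ref.~\cite{loop}. Suppose they are much lighter than the new bosons. A Majorana state of mass $M_i$ with Dirac mass vector $b_i$ then adds $b_ib_i^TM_iF(M_i)/(16\pi^2v^2)$ to the light mass matrix, where \cite{loop}
\be F(M)=\fr{\ln(M^2/m_h^2)}{M^2/m_h^2-1}+\fr{3\ln(M^2/m_Z^2)}{M^2/m_Z^2-1}.\ee
Diagonalizing $M_R$ gives $b_ib_i^T=\pm bb^TM_i/(M_1+M_2)$ for $i=1,2$. For $M_{1,2}\gg m_h$ we find
\be m_\nu=-\fr{aa^T}{M_\Sigma}+\zeta\,bb^T,\qquad \zeta\simeq\fr{m_h^2+3m_Z^2}{16\pi^2v^2}\,\fr{\ln(M_1^2/M_2^2)}{M_1+M_2}.\label{mnu}\ee

The lightest neutrino is massless at this order. Moreover, every symmetric rank-two matrix $m$ with $m_{\tau\tau}\neq0$ has the form (\ref{mnu}). Choose $b$ so that $\zeta b_ib_j=m_{i\tau}m_{\tau j}/m_{\tau\tau}$. The remainder has rank one and a vanishing third row and column, which fixes $a$. For normal ordering, $|m_{\tau\tau}|\geq m_3|U_{\tau3}|^2-m_2|U_{\tau2}|^2>0$, so the measured splittings, angles, and any Dirac phase can be reproduced. For $M_\Sigma=M_1=2M_2=2$ TeV, we have $\zeta\simeq2\times10^{-6}\ \mathrm{GeV}^{-1}$, and masses of $0.05$ eV correspond to $a\sim0.3$ MeV and $b\sim5$ MeV.

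\section{Gauge boson mass}

Including kinetic mixing, the new field enters the covariant derivative as $ig'(X+\epsilon Y)Z'_\mu$. The choice made in Ref.~\cite{dhl} is $\epsilon=-s_\theta^2$ in its notation. The scalar kinetic terms give
\be m_Z^2=\fr{g^2v^2}{4c_W^2},\qquad m^2_{Z'}\simeq g'^2\La^2,\qquad m^2_{ZZ'}=\kappa\,g'm_Zv,\qquad \kappa=\fr{v_2^2}{v^2}-\fr\epsilon2.\ee
As in that reference, the $Z$-$Z'$ mixing angle and the shift of the $\rho$ parameter are
\be \varphi\simeq\fr{\kappa\,m_Zv}{g'\La^2},\qquad \Delta\rho\simeq\fr{m^4_{ZZ'}}{m_Z^2m^2_{Z'}}=\fr{\kappa^2v^2}{\La^2}.\ee
The corresponding $W$-mass deviation is
\be \Delta m_W=\fr{c_W^2m_W}{2c_{2W}}\Delta\rho\simeq35\ \mathrm{MeV}\times\kappa^2\left(\fr{10\ \mathrm{TeV}}{\La}\right)^2.\ee
Reference~\cite{dhl} fixed $\La$ from the CDF excess \cite{cdf}. The later CMS result, $m_W=80360.2\pm9.9$ MeV \cite{cms}, agrees with the standard model, so we treat $\Delta m_W$ as a constraint. At the reference point $\La=25$ TeV, $g'=0.3$, and $|\kappa|\leq1/4$, we get $\Delta m_W<0.4$ MeV and $|\varphi|\lesssim3\times10^{-5}$.

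\section{FCNCs}

In the mass basis, the charge matrices of the down-type quarks are $-1/6-n^dn^{d\dagger}$ on the left and $5/6-r^dr^{d\dagger}$ on the right. Integrating out $Z'$ gives, for a pair $i\neq j$,
\be \mathcal{H}^{\mathrm{eff}}_{\mathrm{FCNC}}=\fr{1}{2\La^2}\left(n^d_in^{d*}_j\,\bar d_{iL}\gamma^\mu d_{jL}+r^d_ir^{d*}_j\,\bar d_{iR}\gamma^\mu d_{jR}\right)^2+H.c.,\ee
and similarly for the up-type quarks. Reference~\cite{dhl} assumed an approximate left-right symmetry to control the right-handed currents. Here they are fixed by (\ref{r}), as also happens in related two-doublet models \cite{cdh}.

Take $h'^u=0$. The up-type FCNCs then vanish, $n^d_i=V^*_{ti}$, and
\be r^d_ir^{d*}_j\simeq\fr{m_im_j}{m_b^2}\,V^*_{ti}V_{tj}.\ee
Relative to the left-handed couplings, this is a suppression by about $2\times10^{-2}$ for $B_s$, $10^{-3}$ for $B_d$, and $2\times10^{-5}$ for kaons. The dominant operator has the CKM structure of the top-quark box, whose coefficient is $G_F^2m_W^2S_0(V_{ti}^*V_{tj})^2/(4\pi^2)$ with $S_0\simeq2.3$ \cite{bbl}. Before QCD running, the ratio of the two is
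\be \fr{2\pi^2}{G_F^2m_W^2S_0\La^2}\simeq\left(\fr{3.1\ \mathrm{TeV}}{\La}\right)^2.\ee
Keeping this below $10\%$ requires $\La\gtrsim10$ TeV. It is below $2\%$ at the reference point.

The scalars change flavor through the part of the down-type mass matrix generated by $H$, namely
\be \left[(1-n^dn^{d\dagger})\,\hat m_d\,r^dr^{d\dagger}\right]_{ij}=V^*_{ti}V_{tj}\,m_j\left(\fr{m_i^2}{|\hat m_dn^d|^2}-1\right).\ee
These couplings are suppressed by CKM elements and quark masses, as in the models of Ref.~\cite{bgl}. They decouple with the second doublet, whose squared mass is approximately $|\mu_4|\La v^2/(\sqrt2v_1v_2)$. Here $\mu_4$, the coefficient of $\Phi^\dagger H\chi$, is a free parameter.

\section{Collider bounds}

For $\epsilon=0$, electrons and muons couple to $Z'$ vectorially with charge $1/2$. The contact interaction for $e^+e^-\to\mu^+\mu^-$ has coefficient $1/(2\La)^2$, so the LEPII limit of about $1/(6\ \mathrm{TeV})^2$ \cite{carena} gives $\La\gtrsim3$ TeV. The reference point has $m_{Z'}=7.5$ TeV, above the $6$ TeV range of the ATLAS dilepton search \cite{dilepton}. Since the charges are determined, so are the ratios of partial widths. For instance, at $\epsilon=0$,
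\be \Gamma(Z'\to\tau^+\tau^-)=9\,\Gamma(Z'\to\mu^+\mu^-).\ee

The triplet must be heavier than about $0.9$ TeV \cite{triplet}. The octet has no renormalizable decay. It would appear at the LHC as a long-lived gluino, for which the limit is about $2$ TeV \cite{rhadron}. The values $M_\Sigma=2$ TeV and $M_\Omega=5$ TeV satisfy both limits, with $f_{\Sigma,\Omega}<0.3$ at the reference point.

The octet need not survive in the early universe. The derived charges obey $\nu_1=x_\Omega$, so the dimension-five operator $\bar\nu_{1R}\sigma^{\mu\nu}\Omega_L^AG^A_{\mu\nu}/M_*$ is gauge invariant, where $G^A_{\mu\nu}$ is the gluon field strength. If it is generated at a scale $M_*$ and the singlets are light, then
\be \Gamma_\Omega^{-1}\simeq\fr{2\pi M_*^2}{M_\Omega^3}\simeq3\ \mathrm{ms}\times\left(\fr{M_*}{10^{16}\ \mathrm{GeV}}\right)^2\left(\fr{5\ \mathrm{TeV}}{M_\Omega}\right)^3.\ee
The decay precedes nucleosynthesis even for $M_*$ at the unification scale.

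\section{Conclusion}

The relation $N_f=3(n-m)$ rests on a chosen charge pattern and on $N_c=3$, and it leaves infinitely many family numbers. We have shown that an abelian charge can determine both numbers. With one colored and one weak Majorana multiplet, at most fifteen singlets, and assumptions (i)--(iii), the triangle anomalies allow only $N_c=N_f=3$. They also select the octet and the triplet.

With the smallest number of singlets, the cubic anomaly forbids universal charges, and fermion mixing leaves two assignments. The distinction between one quark family and the other two, which was an input in Ref.~\cite{dhl}, follows here together with a similar distinction among the leptons.

The field content remains a hypothesis. In particular, each new non-singlet multiplet is assumed to occur once, and some assumption of this kind is unavoidable because anomalies are additive. The model does not address dark matter or the strong CP problem.

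Solution I reproduces the quark masses and mixing and the neutrino oscillation data, with one neutrino massless at leading order. Our leading-order estimates place $\La$ above about $10$ TeV. Its characteristic signals are a long-lived color octet, a triplet of heavy leptons, and a $Z'$ that prefers taus to muons.

\end{document}
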